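\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PVI}{$\text{P}_{\text{VI}}$}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bX}{\overline{X}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[A basic Schwarz list]{A basic Schwarz list for pull-back solutions\\ of the isomonodromy equations}
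\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran and Kitaev built algebraic solutions of Painlev\'e VI by pulling back a fixed hypergeometric equation along a family of rational maps. In higher rank the fixed local system must be allowed to live on a variety of any dimension. We prove that this method still yields only a finite list.

Fix the genus and the number of poles. Then every solution with semisimple adjoint monodromy group which is pulled back along a connecting family of curves factors through one of finitely many homomorphisms to finitely presented groups. The list depends neither on the rank nor on the variety, and so the number of branches is uniformly bounded. Moreover a pull-back from a variety of dimension $d$ has genus less than $d$, and its number of poles is bounded in terms of $d$ alone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
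\tableofcontents

\section{Introduction}\label{sn: intro}

Schlesinger's equations describe how the residues of a Fuchsian system
$$\frac{d}{dz}-\sum_i\frac{A_i}{z-a_i}$$
must vary with the poles $a_i$ if the monodromy is to stay fixed. With rank two and four poles they reduce to the sixth Painlev\'e equation \PVI. The branching of a solution is given by the action of the mapping class group on its monodromy representation. Under mild hypotheses the algebraic solutions correspond to the finite orbits \cite{Cousin}, and we will work with the orbits throughout.

Two ways of producing finite orbits descend from the nineteenth century. The first follows Schwarz: one takes a finite monodromy group. This was used by Hitchin \cite{Hit}, and the icosahedral group gives Boalch's fifty-two solutions of \PVI\ \cite{icosa}. The second follows Klein, who obtained the second order equations with finite monodromy as pull-backs of a short basic list. Doran \cite{Doran} and Kitaev \cite{Kitaev} fix a hypergeometric equation, whose monodromy may be infinite, and pull it back along a family of covers with enough moduli to move all the poles freely. The resulting deformation is automatically isomonodromic and algebraic.

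The second method is very rigid. Using the Riemann--Hurwitz formula, Doran and Diarra \cite{Diarra} listed all the families of covers that lead to non-elementary solutions. There are finitely many, and at most six poles occur. These lists are one ingredient in the classification of the finite orbits in rank two, which is now complete \cite{LT, LLL, BM}.

Much less is known in higher rank (see \cite{Litt} for a survey). Landesman and Litt \cite{LL} bound the genus in terms of the rank. However even the pull-back method has not been understood, because its natural source is no longer a curve. In rank two the theorem of Corlette and Simpson \cite{CS} singles out curves. In higher rank there are, for example, pull-backs from spaces of binary forms, with arbitrarily many poles (Section \ref{sn: examples}). Our aim is to show that the finiteness found by Doran and Diarra holds for sources of every dimension, uniformly in the rank.

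Let $\pi=\pi_{g,n}$ be the fundamental group of a genus $g$ surface with $n$ punctures, where $2g-2+n>0$. Let $\Mod=\Mod_{g,n}$ be the pure mapping class group. We consider representations $\rho:\pi\to G$ which are \emph{admissible}. This means that the image is Zariski dense, that $G$ is a semisimple adjoint group (possibly disconnected), and that no local monodromy $M_i$ is trivial. The main case is $G=\PGL_r(\IC)$ with $r\geq 2$ arbitrary. Write $m_i\in\{2,3,\ldots,\infty\}$ for the order of $M_i$.

We say that $\rho$ is a \emph{pull-back from $S$} if it is obtained from one fixed local system on a variety $S$, by means of a family of maps to $S$ from $n$-pointed curves with general moduli. The pull-back is \emph{connecting} if no non-constant rational function on $S$ is constant on all of these curves. This is automatic if $S$ is a curve. Precise definitions are in Section \ref{sn: families}.

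\begin{thmA}[Pole Bound]
For each $d\geq 1$ there is a number $N(d)$ with the following property. If an admissible representation $\rho:\pi_{g,n}\to G$ is a pull-back from a variety of dimension at most $d$, then
$$g+\sum_{i=1}^n\frac1{m_i}<d\qquad\text{and}\qquad n\leq N(d).$$
\end{thmA}

Every admissible finite orbit is a pull-back from some variety, namely the total space of its own isomonodromic family. Thus Theorem A applies to all of them. It says that the least possible dimension tends to infinity with $g+n$, uniformly in $G$. The tautological description is not connecting once there are moduli, and for connecting pull-backs much more is true.

\begin{thmB}[Basic List]
For each $(g,n)$ there are finitely many finitely presented groups $\Pi_j$ and homomorphisms $\varphi_j:\pi_{g,n}\to\Pi_j$ such that:

\textup{1)} the $\Pi_j$-conjugacy class of $\varphi_j$ has a finite orbit under $\Mod_{g,n}$;

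\textup{2)} for every $G$, each admissible $\rho:\pi_{g,n}\to G$ which is a connecting pull-back, from a variety of any dimension, lies in the $\Mod_{g,n}$-orbit of $\tau\circ\varphi_j$ for some $j$ and some homomorphism $\tau:\Pi_j\to G$.
\end{thmB}

Conversely, by 1), \emph{every} representation $\tau$ of $\Pi_j$ gives a finite orbit $\tau\circ\varphi_j$, no larger than that of $\varphi_j$. So the $\varphi_j$ are a nonlinear counterpart of Klein's basic list. In particular the number of branches of a connecting pull-back is bounded by a constant depending only on $(g,n)$. Combining the two theorems, the connecting pull-backs from varieties of dimension at most $d$ come from a single finite list, for all genera, all numbers of poles and all ranks together.

We should be clear about what is not proved. These results do not classify all algebraic solutions in higher rank. They treat the pull-back method, and there are solutions with arbitrarily many branches which it cannot reach. Also, apart from the first inequality in Theorem A, the bounds are not explicit.

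The proof replaces the two facts used for curves by their analogues in higher dimensions. In place of the Riemann--Hurwitz formula, a Kodaira--Spencer argument bounds the degree of the orbifold canonical class of $S$ on the moving curves. In place of the lower bound $1/42$ for hyperbolic orbifolds, we use the effective birationality theorem of Hacon, McKernan and Xu \cite{HMX2}. The latter applies because $S$ may be assumed to be of general type, by results of Koll\'ar \cite{Kollar} and of Cadorel, Deng and Yamanoi \cite{CDY}.

Section \ref{sn: families} gives the definitions and removes the redundant directions from $S$. Section \ref{sn: orbifold} shows that what remains is an orbifold of general type. Section \ref{sn: poles} proves Theorem A. Section \ref{sn: volumes} bounds volumes of divisors by their degrees on a connecting family, and this is used in Section \ref{sn: list} to prove Theorem B. Section \ref{sn: examples} gives examples and shows that the hypotheses are needed.

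\section{Pull-back families}\label{sn: families}

All varieties are complex, quasi-projective and irreducible. We will often use the following standard facts. A dominant morphism to a normal variety has image of finite index on fundamental groups, and the inclusion of a dense open subset of a normal variety is surjective on them. A local system on a dense open subset of a smooth variety extends to the whole variety if its local monodromy around each missing divisor is trivial.

\begin{defn}
Let $\g\neq0$ be a semisimple Lie algebra, and let $G\subset\Aut(\g)$ be an algebraic subgroup containing the inner automorphisms. A representation $\rho:\pi\to G$ is \emph{admissible} if its image is Zariski dense and the local monodromies $M_1,\ldots,M_n$ are all non-trivial. Its \emph{number of branches} is the size of the $\Mod$-orbit of its $G$-conjugacy class.
\end{defn}

The identity component $G^\circ$ has trivial centraliser in $G$. Hence a Zariski dense subgroup of $G$ has trivial centraliser and normalises no non-trivial finite subgroup. Any linear representation which is not virtually solvable has an admissible quotient: take the action on the Lie algebra of the Zariski closure modulo its radical, and fill in the punctures where the monodromy has become trivial.

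A \emph{complete family} is a smooth projective morphism $q:\bX\to B$ to a smooth variety, with connected fibres of genus $g$ and $n$ disjoint sections $D_1,\ldots,D_n$, whose classifying map $B\to\M_{g,n}$ is dominant. Put $D=\sum D_i$ and $X=\bX\setminus D$.

\begin{defn}
A \emph{presentation} of an admissible $\rho$ consists of a complete family, a dominant rational map $f:X\dashrightarrow S$ to a smooth variety, and a representation $\tau:\pi_1(S)\to G$, subject to the following condition. For general $b\in B$ the local system $f^*\tau$, which is defined on a dense open subset of $X_b$, extends to $X_b$ and has monodromy in the $\Mod$-orbit of $\rho$.

We then call $\rho$ a \emph{pull-back from $S$}. The presentation is \emph{connecting} if $f^*\IC(S)\cap q^*\IC(B)=\IC$.
\end{defn}

We may shrink $B$ and $S$ at will. The image of $\tau$ is Zariski dense, since it contains a conjugate of the image of $\rho$. The local monodromy of $f^*\tau$ is trivial around every divisor of $X$ dominating $B$. So after shrinking $B$ we may and will assume that $f^*\tau$ extends to a representation $\tilde\rho$ of $\pi_1(X)$.

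\begin{lem}\label{lem: finite}
An admissible representation has a presentation if and only if it has finitely many branches.
\end{lem}

\begin{proof}
Given a presentation, the image of $\pi_1(B)$ in $\Mod$ fixes the class of the representation on a fibre, because that representation extends to $\pi_1(X)$. This image has finite index since the classifying map is dominant.

Conversely, choose a finite index subgroup of the stabiliser of $\rho$ which corresponds to a finite \'etale cover $B\to\M_{g,n}$ by a variety. For each $h\in\pi_1(X)$ there is a unique $\tilde\rho(h)\in G$ such that $\rho(h\gamma h^{-1})=\tilde\rho(h)\rho(\gamma)\tilde\rho(h)^{-1}$ for all $\gamma\in\pi$. By uniqueness $\tilde\rho$ is a homomorphism extending $\rho$. Take $S=X$ and $\tau=\tilde\rho$.
\end{proof}

A representation $\tau$ of $\pi_1(S)$ is called \emph{big} if it has infinite image on the normalisation of each positive dimensional closed subvariety through a very general point of $S$. Bigness is preserved by passing to a finite \'etale cover, to a dense open subset, or to a smooth partial compactification on which $\tau$ is still defined.

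\begin{thm}[{Koll\'ar \cite[Theorem 4.1]{Kollar}}]\label{thm: kollar}
Let $\tau$ be a representation of the fundamental group of a normal variety $S$. There is a dominant rational map $\mathrm{sh}:S\dashrightarrow S'$ with connected general fibres, such that a closed subvariety through a very general point is contracted by $\mathrm{sh}$ if and only if $\tau$ has finite image on its normalisation.
\end{thm}

\begin{prop}\label{prop: big}
Any presentation can be replaced by one in which $\tau$ is big, without increasing $\dim S$. If the original one is connecting then so is the new one. When $\tau$ is big we have $1\leq \dim S\leq 3g-2+n$.
\end{prop}

\begin{proof}
Shrink $S$ and $S'$ so that $S'$ is smooth and $\mathrm{sh}$ is a smooth morphism and a topological fibre bundle with connected fibres. The image under $\tau$ of the fundamental group of a fibre is finite. It is also normalised by a dense subgroup of $G$, so it is trivial. Thus $\tau$ descends to a representation $\tau'$ of $\pi_1(S')$.

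The preimage of a positive dimensional subvariety through a very general point of $S'$ is not contracted by $\mathrm{sh}$, so it has infinite monodromy. Hence $\tau'$ is big. Replace $(S,f,\tau)$ by $(S',\mathrm{sh}\circ f,\tau')$. Since $\IC(S')\subset\IC(S)$, a connecting presentation remains connecting.

Now suppose $\tau$ is big. Its image is infinite, so $\dim S\geq1$. Let $B_0$ be a component of the fibre of the classifying map through a very general point $b$. There is a generically finite dominant map $B_1\to B_0$, with $B_1$ smooth, over which $X$ becomes the product $X_b\times B_1$. The group $\tilde\rho(\pi_1(B_1))$ centralises the monodromy of $X_b$, so it is trivial. For very general $x\in X_b$, the closure of the image of $\{x\}\times B_1$ in $S$ therefore has finite monodromy and contains a very general point. So it is a point.

The images of the varieties $\{x\}\times B_1$ sweep out a dense subset of $X$ and have codimension $3g-2+n$. As $f$ contracts them, $\dim S\leq 3g-2+n$.
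\end{proof}

From now on we fix a presentation with $\tau$ big, and put $d=\dim S$. We write $C$ for a general fibre of $\bX\to B$. If $L$ is a $\mathbb Q$-divisor on a smooth projective model of $S$, then $L\cdot C$ denotes the degree of $f^*L$ on $C$. Since $f$ is dominant and is not constant on $C$, we have $L\cdot C\geq0$ for $L$ effective and $L\cdot C>0$ for $L$ big.

\section{The base orbifold---general type}\label{sn: orbifold}

Let $\bS$ be a smooth projective compactification of $S$ whose boundary $E=\sum E_k$ is a simple normal crossing divisor. Let $e_k\in\{1,2,\ldots,\infty\}$ be the order of the local monodromy of $\tau$ around $E_k$, and put
$$K=K_{\bS},\qquad \Delta=\sum_k\Bigl(1-\frac1{e_k}\Bigr)E_k .$$

\begin{thm}[{Cadorel--Deng--Yamanoi \cite[Theorem A]{CDY}}]\label{thm: cdy}
A normal quasi-projective variety whose fundamental group has a big, Zariski dense representation in a non-trivial complex semisimple group is of log general type.
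\end{thm}

\begin{prop}\label{prop: general type}
The divisor $K+\Delta$ is big.
\end{prop}

\begin{proof}
By Selberg's lemma the image of $\tau$ has a torsion-free normal subgroup of finite index contained in $G^\circ$. Let $S_1\to S$ be the corresponding Galois cover, and let $\nu:Y\to\bS$ be the normalisation of $\bS$ in $S_1$. If $e_k$ is finite then the ramification index of $\nu$ over $E_k$ is exactly $e_k$, and the monodromy around the components above $E_k$ is trivial. If $e_k=\infty$ then that monodromy is non-trivial. Hence
$$K_Y+E_Y=\nu^*(K+\Delta),$$
where $E_Y$ is the reduced preimage of the union of the $E_k$ with $e_k=\infty$.

Let $Y'\to Y$ be a resolution which is an isomorphism over $S_1$ and has a simple normal crossing boundary. Let $E_{Y'}$ be the sum of the boundary components with non-trivial local monodromy. The representation extends from $S_1$ to $Y'\setminus E_{Y'}$, where it is big and Zariski dense in $G^\circ$. By Theorem \ref{thm: cdy}, $K_{Y'}+E_{Y'}$ is big. Its push-forward $K_Y+E_Y$ is then big, and so is $K+\Delta$.
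\end{proof}

We also need the moving curves to meet the boundary at general points of its components. Call $\bS$ a \emph{good model} if every prime divisor of $\bX$ which dominates $B$ and is mapped into $E$ is mapped \emph{onto} a component of $E$.

\begin{lem}\label{lem: good}
Every smooth compactification of $S$ is dominated by a good model.
\end{lem}

\begin{proof}
The prime divisors in question are finite in number and do not depend on the compactification. The valuation of each restricts to a non-trivial discrete valuation of $\IC(S)$, whose residue field has transcendence degree $d-1$. By Zariski's lemma \cite[Lemma 2.45]{KM}, its centre becomes a divisor after finitely many blow-ups, all of which lie over the boundary. Finally resolve so that the boundary has simple normal crossings.
\end{proof}

Fix a good model. The indeterminacy locus of $f$ has codimension at least two in $\bX$, so it does not dominate $B$. After shrinking $B$ we may therefore assume that $f:\bX\to\bS$ is a morphism, and that the reduced divisor $f^{-1}(E)$ is \'etale over $B$ and maps to the smooth locus of $E$. It contains $D$, since $M_i\neq1$.

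Let $p\in C$ lie in $f^{-1}(E)$, and let $E_{k(p)}$ be the component containing $f(p)$. If $z$ and $s$ are local equations of $E_{k(p)}$ and of $f^{-1}(E)$, then
\begin{equation}\label{eq: contact}
f^*z=u\,s^{t_p}
\end{equation}
for a unit $u$ and an integer $t_p\geq1$. The local monodromy at $p$ is the $t_p$-th power of that around $E_{k(p)}$. Let $P$ be the set of such points $p$ which are not poles. Then
\begin{equation}\label{eq: orders}
\frac{t_p}{e_{k(p)}}\geq 1\quad\text{for }p\in P,\qquad\qquad
\frac{t_p}{e_{k(p)}}\geq \frac1{m_i}\quad\text{for }p\in D_i .
\end{equation}
Indeed in the first case $e_{k(p)}$ is finite and divides $t_p$. In the second case either both orders are infinite, or $e_{k(p)}$ divides $m_it_p$.

\section{Counting poles---Kodaira--Spencer maps}\label{sn: poles}

This is where the completeness of the family is used. Put $\Omega=\Omega^1_{\bX}(\log D)|_C$, so that, if $C$ lies over $b$, there is an exact sequence
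\begin{equation}\label{eq: conormal}
0\to T_b^*B\otimes\cO_C\to\Omega\to K_C(D)\to0 .
\end{equation}
The next lemma is close in spirit to the deformation arguments of Landesman and Litt \cite{LLgeom}, and to those used for general curves on surfaces \cite{Sernesi}.

\begin{lem}\label{lem: ks}
Let $\mathcal N\subset\Omega$ be a subbundle of rank $d$ whose map to $K_C(D)$ is non-zero. Then $\deg \mathcal N\leq d-g$.
\end{lem}

\begin{proof}
Tensor \eqref{eq: conormal} with $K_C$. The connecting homomorphism
$$H^0(K_C^{2}(D))\to T_b^*B\otimes H^1(K_C)=T_b^*B$$
is dual to the Kodaira--Spencer map. The latter is surjective at a general $b$, since the family is complete. So the connecting homomorphism is injective, and every section of $\Omega\otimes K_C$ lies in $T_b^*B\otimes K_C$.

Let $\mathcal N_0$ be the kernel of $\mathcal N\to K_C(D)$. It is a subsheaf of rank $d-1$ of a trivial bundle, so a general linear projection embeds it in $\cO_C^{\,d-1}$. Hence
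$$h^0(\mathcal N\otimes K_C)=h^0(\mathcal N_0\otimes K_C)\leq (d-1)g .$$
On the other hand Riemann--Roch gives $h^0(\mathcal N\otimes K_C)\geq\deg \mathcal N+d(g-1)$.
\end{proof}

\begin{prop}\label{prop: degree}
On a good model we have
\begin{equation}\label{eq: log degree}
(K+E)\cdot C\leq d-g+|P|
\end{equation}
and
\begin{equation}\label{eq: orb degree}
0<(K+\Delta)\cdot C\leq d-g-\sum_{i=1}^n\frac1{m_i}.
\end{equation}
\end{prop}

\begin{proof}
At a general point of $C$ the map $f$ is smooth. So $f^*\Omega^1_S$ determines a subbundle $\mathcal N\subset\Omega$ of rank $d$. It maps non-trivially to $K_C(D)$, since $f|_C$ is not constant.

Pull back a local generator of $\cO(K+E)$ as a $d$-form. Away from $f^{-1}(E)$ the result is holomorphic. By \eqref{eq: contact}, along $f^{-1}(E)$ it has at most a logarithmic pole. So it gives a section of $\Lambda^d\Omega$ which is regular except for at most simple poles at the points of $P$. This section lies in the line subbundle $\Lambda^d\mathcal N$. We obtain a non-zero map of line bundles
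$$f^*\cO(K+E)|_C\otimes\cO_C(-P)\to\Lambda^d\mathcal N ,$$
and \eqref{eq: log degree} follows from Lemma \ref{lem: ks}. Next, \eqref{eq: orders} gives
$$(E-\Delta)\cdot C=\sum_p\frac{t_p}{e_{k(p)}}\geq|P|+\sum_i\frac1{m_i}.$$
Subtracting this from \eqref{eq: log degree} yields the upper bound in \eqref{eq: orb degree}. The lower bound holds by Proposition \ref{prop: general type}.
\end{proof}

If the orders $m_i$ are large then \eqref{eq: orb degree} says little about $n$. The remedy is to use a pluricanonical form of bounded weight, whose order of vanishing at each pole has to be a positive \emph{integer}.

\begin{thm}[{Hacon--McKernan--Xu \cite[Theorem 1.3]{HMX2}}]\label{thm: hmx}
For each $d$ there is an integer $m=m(d)\geq1$ with the following property. Let $(Y,\Theta)$ be a projective log canonical pair of dimension $d$, with coefficients in $\{1-1/e\ |\ e=1,2,\ldots\}$, such that $K_Y+\Theta$ is big. Then the linear system $|\lfloor m(K_Y+\Theta)\rfloor|$ defines a birational map.
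\end{thm}

\begin{prop}\label{prop: birational}
On a good model there is a divisor $L$ such that $|L|$ defines a birational map and
$$0\leq L\cdot C\leq m(d)\,(d-g)-n .$$
\end{prop}

\begin{proof}
Put $e'_k=e_k$ if $e_k$ is finite, and otherwise let $e'_k$ be a large integer. Put $\Theta=\sum(1-1/e'_k)E_k$. Bigness is an open condition, so we may assume that $K+\Theta$ is big. With $m=m(d)$, let
$$L=\lfloor m(K+\Theta)\rfloor=m(K+E)-\sum_k c_kE_k,\qquad c_k=\lceil m/e'_k\rceil\geq1 .$$
By Theorem \ref{thm: hmx} the system $|L|$ is birational, and in particular $L\cdot C\geq0$. At each pole $t_pc_{k(p)}\geq1$. At each $p\in P$ we have $t_pc_{k(p)}\geq m$, by \eqref{eq: orders}. So \eqref{eq: log degree} gives
$$L\cdot C\leq m(d-g+|P|)-m|P|-n .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop: big} we may assume that $\tau$ is big, and that $S$ has some dimension $d'\leq d$. Then \eqref{eq: orb degree} gives $g+\sum 1/m_i<d'$, and Proposition \ref{prop: birational} gives $n\leq d'\,m(d')$. Take $N(d)=\max_{d'\leq d}d'\,m(d')$.
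\end{proof}

\section{Connecting curves---volumes}\label{sn: volumes}

Bounding volumes by means of chains of curves is the method used to bound Fano manifolds \cite{Campana, KMM}; see also \cite{HK}. Our curves need not be rational, so we give a proof based on the following differentiation lemma.

\begin{lem}[{Ein--K\"uchle--Lazarsfeld \cite[Proposition 2.3]{EKL}}]\label{lem: ekl}
Let $Y,T$ be smooth varieties with $T$ affine, and let $\mathcal L$ be the pull-back to $Y\times T$ of a line bundle on $Y$. Let $V\subset V'\subset Y\times T$ be closed subvarieties, with $V'$ dominating $Y$. If $A$ is the divisor of a non-zero section of $\mathcal L$, then there is another such divisor $A'$ which does not contain $V'$ and satisfies
$$\mult_VA'\geq\mult_VA-\mult_{V'}A .$$
\end{lem}

Recall that $\vol(L)=\limsup_{k} d!\,h^0(kL)/k^d$ for a divisor $L$ on $\bS$.

\begin{prop}\label{prop: volume}
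Suppose the presentation is connecting. If $L$ is a divisor on $\bS$ with $L\cdot C\geq0$, then $\vol(L)\leq(d\,L\cdot C)^d$.
\end{prop}

\begin{proof}
Let $U\subset\bX$ be a dense open subset on which $f$ is smooth. For $u\in U$ write $C_u$ for the fibre of $q$ through $u$. Let $T\subset\bS$ be a non-empty affine open subset, and let $V_0\subset\bS\times T$ be the diagonal.

\emph{Step 1: enlarging $V_0$ by adding curves.} Let $V\subset\bS\times T$ be a closed subvariety containing $V_0$. It dominates both factors. The set
$$Q=\{(u,t)\in U\times T\ |\ (f(u),t)\in V\}$$
is non-empty and smooth over $V$, so each of its irreducible components $Q'$ dominates $V$. Let $V(Q')$ be the closure of the union of the curves $f(C_u)\times\{t\}$ for $(u,t)\in Q'$. It is irreducible and contains $V$.

We claim that if $V(Q')=V$ for every $Q'$, then $V=\bS\times T$. For $y\in\bS$ put $V^y=\{t\ |\ (y,t)\in V\}$. The hypothesis says that $V^{f(u)}\subset V^{f(u')}$ whenever $u,u'\in U$ lie on one fibre of $q$. By symmetry these two sets are equal. Now $y\mapsto V^y$ defines a rational map from $\bS$ to a Chow variety of a compactification of $T$, and we have just seen that it is constant on the general curve $f(C)$. The presentation is connecting, so this map is constant. Thus $V$ is a product $\bS\times T'$, and $T'=T$ since $V$ dominates $T$.

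Starting from $V_0$, we therefore obtain a strictly increasing chain
$$V_0\subset V_1\subset\cdots\subset V_l=\bS\times T,$$
in which each $V_{j+1}$ has the form $V_j(Q')$. Counting dimensions gives $l\leq d$.

\emph{Step 2: multiplicities.} Let $k\geq1$, and let $A$ be the divisor of a non-zero section of the pull-back of $\cO(kL)$ to $\bS\times T$. Apply Lemma \ref{lem: ekl} to $V_j\subset V_{j+1}$. The divisor $A'$ does not contain $V_{j+1}$. So it does not contain a general one of the curves $f(C_u)\times\{t\}$ which sweep out $V_{j+1}$. This curve meets $V_j$ at $(f(u),t)$. Pulling $A'$ back to $C_u$ gives
$$k\,L\cdot C\geq\mult_{V_j}A'\geq\mult_{V_j}A-\mult_{V_{j+1}}A .$$
Summing over $j$, we find $\mult_{V_0}A\leq\mu$, where $\mu=dk\,L\cdot C$.

Suppose that $h^0(kL)>\binom{\mu+d}{d}$. Then the map from $H^0(kL)\otimes\cO_T$ to the bundle of $\mu$-jets of $\cO(kL)$ on $T$ has a non-zero kernel. A non-zero section of this kernel gives a divisor $A$ with $\mult_{V_0}A>\mu$, which is impossible. Hence $h^0(kL)\leq\binom{\mu+d}{d}$ for all $k$, and the result follows.
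\end{proof}

\section{The basic list}\label{sn: list}

Suppose now that the presentation is connecting, with $\tau$ big. We will say that a number is \emph{bounded} if it is bounded in terms of $(g,n)$ only. By Proposition \ref{prop: big}, $d$ is bounded.

We first show that $\tau$ lives on a cover of bounded degree of the complement of a hypersurface of bounded degree. The passage from volumes to degrees is taken from \cite{HMX1}.

\begin{lem}[{\cite[Lemma 3.2]{HMX1}}]\label{lem: hmx}
Let $Y$ be a normal projective variety of dimension $d$. Let $H$ be a base point free Cartier divisor defining a birational map, and put $H'=2(2d+1)H$. If $F$ is a sum of distinct prime divisors, then
$$F\cdot (H')^{d-1}\leq 2^d\vol(K_Y+F+H').$$
\end{lem}

\begin{prop}\label{prop: bounded}
After shrinking $S$, there are a good model $\bS$, a generically finite morphism $\psi:\bS\to\IP^d$ and a hypersurface $W\subset\IP^d$ such that:

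\textup{1)} the degrees of $\psi$, of $W$ and of $\psi\circ f:C\to\IP^d$ are bounded;

\textup{2)} the normalisation $S_W$ of $\IP^d\setminus W$ in $\IC(S)$ is \'etale over $\IP^d\setminus W$, and $\tau$ factors through $\pi_1(S_W)$.
\end{prop}

\begin{proof}
Resolve the base locus of the system $|L|$ of Proposition \ref{prop: birational}. Shrink $S$ so that it embeds in this resolution, and use Lemma \ref{lem: good} to pass to a good model dominating it. From now on $\bS$, $K$ and $\Delta$ refer to the new model. The moving part of $|L|$ gives a base point free divisor $H$ on $\bS$, defining a birational map, with
$$h:=H\cdot C\leq d\,m(d).$$
Let $\psi$ be given by $d+1$ general sections of $\cO(H)$. Then $\psi\circ f|_C$ has degree $h$. The degree of $\psi$ is $H^d=\vol(H)$, which is at most $(dh)^d$ by Proposition \ref{prop: volume}.

The ramification divisor $R$ of $\psi$ is effective and linearly equivalent to $K+(d+1)H$. So $K\cdot C\geq-(d+1)h$. By \eqref{eq: orb degree} we also have $(K+\Delta)\cdot C\leq d$, and $\Delta\cdot C\geq0$. It follows that
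$$K\cdot C\leq d,\qquad R\cdot C\leq d+(d+1)h,\qquad \Delta\cdot C\leq d+(d+1)h .$$
Let $F$ be the reduced divisor with the same support as $R+\Delta$. The non-zero coefficients of $\Delta$ are at least $1/2$, so $F\leq R+2\Delta$. Hence
$$\bigl(K+F+2(2d+1)H\bigr)\cdot C$$
is non-negative and bounded. By Proposition \ref{prop: volume} and Lemma \ref{lem: hmx}, the number $F\cdot H^{d-1}$ is bounded.

Let $W$ be the union of the components of $\psi(F)$ of dimension $d-1$. Its degree is at most $F\cdot H^{d-1}$, which proves 1).

Each prime divisor of $S_W$ corresponds to a prime divisor of $\bS$ whose image under $\psi$ is a hypersurface not contained in $W$. Such a divisor is not a component of $F$. So $\psi$ is unramified along it, and $\tau$ has trivial local monodromy around it. By purity of the branch locus $S_W$ is \'etale over $\IP^d\setminus W$. In particular it is smooth, and $\tau$ extends to it.
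\end{proof}

\begin{proof}[Proof of Theorem B]
We attach a pair $(\Pi,\varphi)$ to each connecting presentation, and then show that only finitely many pairs arise.

\emph{Construction.} Let $Z\subset\bX$ be the reduced preimage of $W$ under $\psi\circ f$. Shrink $B$ so that $Z$ is finite and \'etale over $B$. The Stein factorisation of $\psi$ gives a morphism $\bX\setminus Z\to S_W$. The local system $f^*\tau$ is defined on all of $\bX\setminus Z$ and $M_i\neq1$, so $Z$ contains $D$.

Let $\Pi$ be the quotient of $\pi_1(S_W)$ by the normal closure of the images of small loops in $C$ around the points of $C\cap(Z\setminus D)$. It is finitely presented. The map $\pi_1(C\setminus Z)\to\Pi$ factors through a homomorphism
$$\varphi:\pi=\pi_1(C\setminus D)\to\Pi .$$
The loops we have killed have trivial monodromy. So $\tau$ factors through $\Pi$, and $\tau\circ\varphi$ lies in the orbit of $\rho$.

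A small loop around any component of $Z\setminus D$ is conjugate in $\pi_1(\bX\setminus Z)$ to one of the loops we have killed. Hence $\varphi$ extends to $\pi_1(X)$. As in Lemma \ref{lem: finite}, the conjugacy class of $\varphi$ is then fixed by a subgroup of finite index in $\Mod$. This gives 1).

\emph{Finiteness.} Consider all quadruples $(W,C,D,c)$ of the following kind: $W\subset\IP^d$ is a hypersurface, $(C,D)$ is a smooth $n$-pointed curve of genus $g$, and $c:C\to\IP^d$ is a morphism with $D\subset c^{-1}(W)\neq C$. We require $d$, $\deg W$ and $\deg c$ to satisfy the bounds obtained above. If $C$ is embedded by a fixed multiple of $K_C+D$, then the graphs of the maps $c$ have only finitely many Hilbert polynomials. So all these quadruples occur in a family over a scheme of finite type.

By generic topological triviality \cite[Corollaire 5.1]{Verdier}, this scheme is a finite union of connected strata with two properties. Over each stratum the complements $\IP^d\setminus W$ form a topological fibre bundle, and the sets $c^{-1}(W)$ form a finite \'etale cover. Along a path in one stratum the maps
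$$c:C\setminus c^{-1}(W)\to\IP^d\setminus W$$
vary by a homotopy. So only finitely many homomorphisms $c_*$ of fundamental groups occur, up to isomorphisms of the target and homeomorphisms of the source which preserve the labelled points of $D$.

For our presentation $c=\psi\circ f|_C$. The cover $S_W$, together with the lift of $c$ to it, is determined by a subgroup of $\pi_1(\IP^d\setminus W)$ which has bounded index and contains the image of $c_*$. A finitely generated group has finitely many subgroups of each index. Finally $(\Pi,\varphi)$ is determined by this subgroup, by $c_*$, and by the loops around the points of $c^{-1}(W)\setminus D$.

Thus finitely many pairs $(\Pi,\varphi)$ arise, up to isomorphism and the action of $\Mod$. Take these as the $(\Pi_j,\varphi_j)$.
\end{proof}

\section{Examples}\label{sn: examples}

\subsection*{Curves} If $d=1$ then \eqref{eq: orb degree} becomes
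$$\deg(f|_C)\cdot\deg(K+\Delta)+\sum_i\frac1{m_i}\leq 1-g .$$
Here $\deg(K+\Delta)\geq1/42$, so $g=0$ and the covers have degree at most $42$. This is the count underlying the lists of Doran and Diarra. It involves only the orbifold, and so is the same in every rank.

\subsection*{Pencils of binary forms} Let $k\geq4$, and let $S\subset\IP^k$ be the space of binary forms of degree $k$ with distinct roots. Its fundamental group is the spherical braid group on $k$ strings. Let $\tau$ be any representation of it with dense image in one of our groups $G$. One such representation comes from the monodromy of Deligne and Mostow \cite{DM} with equal weights $2/k$.

A general line in $\IP^k$ meets the discriminant in $n=2k-2$ points. They are the critical values of the rational map of degree $k$ defined by the pencil. By the Riemann existence theorem these values can be prescribed freely, so the general lines form a complete family. The fundamental group of the punctured line maps onto $\pi_1(S)$, by Zariski's theorem. The local monodromies are images of half twists, and are non-trivial because the half twists are conjugate and generate. Any two points lie on a line, so we have a connecting presentation of an admissible representation.

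The orbits of $\PGL_2(\IC)$ on $S$ have finite fundamental group. They are therefore contracted in Proposition \ref{prop: big}, which leaves a variety of dimension at most $k-3$. Hence
$$N(d)\geq 2d+4$$
for every $d$. When $d=1$ this is Diarra's value, six.

\begin{rmk}
Both theorems fail for finite groups. Any tuple generating the icosahedral group has a finite orbit, and by Klein's theorem it is a pull-back from a curve. Here the number of poles is arbitrary. The step that breaks down is Proposition \ref{prop: general type}, since the orbifold $(2,3,5)$ is spherical.
\end{rmk}

\begin{rmk}
The word ``connecting'' cannot be removed from Theorem B. The Picard family of solutions of \PVI\ has representatives with Zariski dense monodromy in $\PGL_2(\IC)$ and arbitrarily many branches (see \cite{LT, Litt}). Each is a pull-back from a surface, by Lemma \ref{lem: finite}. Theorem B shows that, once the number of branches is large enough, none of them is a connecting pull-back from any variety.
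\end{rmk}

\begin{rmk}
The only non-explicit constant in Theorem A is $m(d)$. We do not know whether $N(d)$ can be taken to be linear in $d$, as the pencils above might suggest.
\end{rmk}

\end{document}
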